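# Hypercontractivity and Talagrand's inequality for Stochastic Differential Equations with additive fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an additive SDE driven by a fractional Brownian motion with Hurst parameter $H\in(0,1)$, whose drift is Lipschitz and contractive only at large distances. We show that $n$ observations of the stationary solution satisfy the Chernoff and Sanov bounds of $c\,n^{1\wedge(2-2H)}$ independent ones, for every measurable observable. This follows from a Hölder type inequality, whose optimal exponent we determine up to a constant. We also prove Talagrand's inequality for suprema of empirical processes, with the complexity term of $n$ independent observations.

## 1 Introduction

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$. This paper deals with the long-time fluctuations of the solution of
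$$dY_t=b(Y_t)\,dt+\sigma\,dB_t.\tag{1.1}$$
For statistical purposes, the basic question is the following: how many independent draws from the invariant law $\nu$ is a sample $Y_1,\dots,Y_n$ worth?

For a contractive drift, Gaussian concentration of Lipschitz functionals was proved by H. Djellout, A. Guillin and L. Wu [7] when $H=1/2$, by B. Saussereau [19] when $H>1/2$, and by M. Varvenne [22] for all $H$. In particular, by [22],
$$\mathbb P\Big(\frac1n\sum_{k=1}^n\big(f(Y_k)-\mathbb Ef(Y_k)\big)>r\Big)\le\exp\Big(-\frac{c\,r^2n^{1\wedge(2-2H)}}{\|f\|_{\rm Lip}^2}\Big).\tag{1.2}$$
The non-contractive case is left open there. A stationary version of (1.2) was used for density estimation in [3], but the Lipschitz norm greatly overestimates the fluctuations of a kernel. C. Amorino, E. Nualart, F. Panloup and J. Sieber [1] replaced it by the supremum norm. They also allowed the drift to be repulsive on a compact set, provided the repulsion stays below a threshold that comes from [11]. Mean Wasserstein rates for occupation measures are given in [16]. To our knowledge, no exponential inequality in terms of the variance of $f$ is available for $H\ne1/2$, even for a nonlinear contractive drift. The usual blocking arguments are of no direct help, since the process is not strongly mixing (Remark 2.1).

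We assume that $\sigma$ is invertible and that $b$ is Lipschitz and contractive at large distances, with no smallness condition. Let $X_k$ be the path of the stationary solution on $[k,k+1]$. Our first result is that, for all measurable $F_k\ge0$,
$$\mathbb E\prod_{k=1}^nF_k(X_k)\le\prod_{k=1}^n\big(\mathbb E[F_k(X_k)^p]\big)^{1/p},\qquad p=C\,n^{(2H-1)_+}.\tag{1.3}$$
Independence would give $p=1$, and Hölder's inequality gives $p=n$. The order of $p$ in (1.3) is optimal for every admissible drift. As a consequence, each Chernoff bound for independent variables holds for (1.1) with $n$ replaced by $n/p$. This includes the inequalities of Hoeffding, Bernstein and Bennett, Sanov's bound for convex sets, and the stationary form of (1.2).

Our second result is Talagrand's inequality for the supremum of the empirical process over an arbitrary bounded class. Its complexity term is that of $n$ independent observations, even when $H>1/2$. Long memory only affects the deviation term, which does not depend on the size of the class.

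Inequalities of the form (1.3) are known for Gaussian vectors [10, 6] and, through Nelson's work [14], for hypercontractive Markov processes. For $H=1/2$, the hypercontractivity of non-convex diffusions is studied in [13]. Our process is neither Gaussian nor Markov.

Several of our tools are borrowed. As in [22], we reveal the underlying Brownian motion one unit interval at a time, and as in Neveu's proof of Nelson's theorem [15] we build a supermartingale. We use the Harnack inequality of F.-Y. Wang [23], coupling by change of measure [2], and the route from these to hypercontractivity followed in [24]. The comparison with a Poisson process in Section 6 is inspired by the soft local times of [17].

Section 2 contains the statements and Section 3 explains the strategy. The central estimate is proved in Section 4. The two main theorems are deduced from it in Sections 5 and 6.

## 2 Setting and main results

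### 2.1 Notations

We write $\mu(f)=\int f\,d\mu$ and $\|f\|_{q,\mu}=\mu(|f|^q)^{1/q}$. The total variation norm is $\|\mu-\mu'\|_{TV}=\sup_E|\mu(E)-\mu'(E)|$, and $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm. The relative entropy $\mathbf H$ satisfies
$$Q(g)\le\mathbf H(Q|P)+\log P(e^g),\tag{2.1}$$
with equality when $dQ/dP$ is proportional to $e^g$. For a path $h$ and $i\in\mathbb Z$, set $\operatorname{osc}_ih=\sup_{s,t\in[i,i+1]}|h_t-h_s|$. The constants $C,c>0$ depend only on $H,d,b,\sigma$ and may change from line to line.

### 2.2 Assumptions and general results

The fBm is built from a two-sided Brownian motion $W$ by
$$B_t=c_H\int_{\mathbb R}\big[(t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big]dW_s,$$
where $c_H$ gives the coordinates of $B_1$ unit variance.

**Hypothesis 2.1.** The matrix $\sigma$ is invertible, and there are $\alpha,K,L>0$ such that for all $x,y\in\mathbb R^d$,
$$\langle b(x)-b(y),x-y\rangle\le K-\alpha|x-y|^2,\qquad|b(x)-b(y)|\le L|x-y|.$$

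This covers every bounded Lipschitz perturbation of a contractive Lipschitz drift. Potentials with many wells and arbitrarily high barriers are thus allowed, as are non-gradient drifts.

Under this hypothesis, (1.1) has a stationary solution $(Y_t)_{t\in\mathbb R}$ in the sense of M. Hairer [9] (see also [11, Section 2.1]). This means that $Y$ and the increments of $W$ are jointly stationary, and that the increments of $W$ after time $t$ are independent of
$$\mathcal F_t=\sigma(Y_s,\ W_s-W_u:\ u,s\le t).$$
Set $X_k=(Y_{k+t})_{t\in[0,1]}$. Let $\Pi$ be the law of $X_0$ on $\mathcal C([0,1],\mathbb R^d)$, and let $\nu$ be the law of $Y_0$.

For a finite set $I\subset\mathbb Z$, let $\lambda(I)$ be the largest eigenvalue of the covariance matrix of $(B^{(1)}_{k+1}-B^{(1)}_k)_{k\in I}$, where $B^{(1)}$ is the first coordinate of $B$. Always $1\le\lambda(I)\le|I|$. If $H\le1/2$, then $\lambda(I)\le2$. If $H>1/2$, then $\lambda(I)\le C|I|^{2H-1}$ and $\lambda(\{1,\dots,n\})\ge n^{2H-1}$.

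**Theorem 2.2.** Assume Hypothesis 2.1. For a finite set $I\subset\mathbb Z$, let $p(I)$ be the smallest $p\ge1$ such that
$$\mathbb E\prod_{k\in I}F_k(X_k)\le\prod_{k\in I}\|F_k\|_{p,\Pi}\tag{2.2}$$
for all measurable $F_k\ge0$. Then
$$\lambda(I)\le p(I)\le C\lambda(I).$$

**Theorem 2.3.** Assume Hypothesis 2.1. Let $I\subset\mathbb Z$ be finite, $n=|I|$ and $m=n/\lambda(I)$. Let $\mathcal G$ be a countable class of measurable functions on $\mathcal C([0,1],\mathbb R^d)$ with $\Pi(f)=0$, $\Pi(f^2)\le v$ and $|f|\le M$. Let $X'_1,X_2',\dots$ be independent with law $\Pi$, and set
$$S=\sup_{f\in\mathcal G}\Big|\frac1n\sum_{k\in I}f(X_k)\Big|,\qquad S^{\rm ind}=\sup_{f\in\mathcal G}\Big|\frac1n\sum_{i=1}^nf(X'_i)\Big|.$$
Then for all $t\ge1$,
$$\mathbb P\Big(S>C\Big(\mathbb ES^{\rm ind}+\sqrt{\frac{vt}m}+\frac{Mt}m\Big)\Big)\le e^{-t}.$$

**Remark 2.1.**

▷ The increment $B_{k+1}-B_k=\sigma^{-1}\big(Y_{k+1}-Y_k-\int_k^{k+1}b(Y_s)ds\big)$ is a function of $X_k$. The correlation between $B_n-B_0$ and $B_{3n}-B_{2n}$ does not depend on $n$, and it is nonzero when $H\ne1/2$. Hence $(X_k)$ is not strongly mixing in that case.

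▷ For $H>1/2$ and $I=\{1,\dots,n\}$, the order of $m$ in Theorem 2.3 is optimal. Indeed, the average of the signs of $B^{(1)}_{k+1}-B^{(1)}_k$ has variance of order $n^{2H-2}$.

▷ Any other time step $\Delta$ reduces to $\Delta=1$ upon replacing $(b,\sigma)$ by $(\Delta b,\Delta^H\sigma)$.

▷ Unlike [22], we need $\sigma$ to be invertible. We do not treat superlinear drifts, and our constants are not explicit.

After a fixed waiting time, tail bounds pass from $Y$ to the solution $Y^x$ started from $x$ at time $0$.

**Proposition 2.4.** There is $\ell_0$ such that for all $x\in\mathbb R^d$ and all measurable sets $E$ of paths,
$$\mathbb P\big((Y^x_t)_{t\ge\ell_0}\in E\big)\le Ce^{|x|^2}\,\mathbb P\big((Y_t)_{t\ge\ell_0}\in E\big)^{1/2}.$$

### 2.3 Long time concentration inequalities for occupation measures

**Theorem 2.5.** Assume Hypothesis 2.1. Let $\mathsf L$ be either $\frac1T\sum_{k=1}^T\delta_{Y_k}$ with $T\in\mathbb N^*$, or $\frac1T\int_0^T\delta_{Y_t}dt$ with $T\ge1$. There is $c>0$ such that the following holds with $T_*=c\,T^{1\wedge(2-2H)}$.

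(i) For all $f\in L^1(\nu)$ and $r\ge0$,
$$\mathbb P\big(\mathsf L(f)-\nu(f)\ge r\big)\le\exp\Big(-T_*\sup_{\theta\ge0}\big[\theta r-\log\nu(e^{\theta(f-\nu(f))})\big]\Big).$$

(ii) For every weakly closed convex set $\Gamma$ of probability measures on $\mathbb R^d$,
$$\mathbb P(\mathsf L\in\Gamma)\le\exp\Big(-T_*\inf_{\mu\in\Gamma}\mathbf H(\mu|\nu)\Big).$$

*Proof.* Both items follow from
$$\mathbb E\,e^{T_*\mathsf L(g)}\le\nu(e^g)^{T_*}.\tag{2.3}$$
For $c$ small, (2.2) holds with $p=T/T_*$ for any $\lceil T\rceil$ indices. In discrete time, take $F_k(X_k)=e^{g(Y_k)/p}$. In continuous time, take $F_k(X_k)=\exp\big(\frac1p\int_{J_k}g(Y_t)dt\big)$ with $J_k=[k,k+1]\cap[0,T]$, and note that $\Pi(F_k^p)\le\nu(e^g)^{|J_k|}$ by Jensen's inequality. This proves (2.3).

Item (i) follows by Markov's inequality. For (ii), let $\mathbb Q=\mathbb P(\cdot\,|\,\mathsf L\in\Gamma)$ and $\mu=\mathbb E_{\mathbb Q}\mathsf L$, which lies in $\Gamma$. By (2.1) and (2.3),
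$$T_*\big(\mu(g)-\log\nu(e^g)\big)\le\mathbf H(\mathbb Q|\mathbb P)=-\log\mathbb P(\mathsf L\in\Gamma).$$
It remains to take the supremum over bounded $g$. ∎

**Remark 2.2.**

▷ If $|f-\nu(f)|\le M$ and $\operatorname{Var}_\nu f\le v$, the supremum in (i) is at least $r^2/(2v+2Mr/3)$. If $f$ is Lipschitz, it is at least $cr^2/\|f\|^2_{\rm Lip}$, because $\nu$ is sub-Gaussian (Section 4.1).

▷ For $H>1/2$, the order of $T_*$ in (2.3) is optimal. Indeed, (2.3) implies $\operatorname{Var}\mathsf L(f)\le\operatorname{Var}_\nu(f)/T_*$, while the coordinates of $\int_0^Tb(Y_t)dt=Y_T-Y_0-\sigma B_T$ have variance of order $T^{2H}$. The same is true in discrete time, since the discrete inequality implies the continuous one by averaging over shifts.

## 3 Sketch of proof

For probability measures $\mu,\mu'$, let $\mathsf D(\mu,\mu')\in[0,\infty]$ be the smallest $r$ such that $\mu\ll\mu'$ and
$$\|d\mu/d\mu'\|_{s,\mu'}\le e^{(s-1)r^2}\quad\text{for all }s>1.$$
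By duality, this condition is equivalent to the Harnack inequality
$$\|f\|_{q,\mu}\le e^{r^2/(q'-q)}\|f\|_{q',\mu'}\quad\text{for all }f\text{ and all }0<q<q'.\tag{3.1}$$
The same quantity appears in differential privacy [5]. The next lemma is proved in Appendix A.

**Lemma 3.1.**

(i) $\mathsf D(\mu,\mu'')\le\mathsf D(\mu,\mu')+\mathsf D(\mu',\mu'')$.

(ii) Applying the same Markov kernel to both measures does not increase $\mathsf D$. If random measures satisfy $\mathsf D(\mu_\omega,\mu'_\omega)\le r$ a.s., then $\mathsf D(\mathbb E\mu_\omega,\mathbb E\mu'_\omega)\le r$.

(iii) If $\mu'=\mathbb E\mu'_\omega$ and $s>1$, then $\|d\mu/d\mu'\|_{s,\mu'}^s\le\mathbb E\exp\big(s(s-1)\mathsf D(\mu,\mu'_\omega)^2\big)$.

(iv) If $\mathsf D(\mu,\mu')\le r$, then $\|\mu-\mu'\|_{TV}\le1-(1+e^{2r^2})^{-1}$.

(v) If $\mu=\rho\Pi$ and $\tilde\mu=\tilde\rho\Pi$ satisfy $\mathsf D(\mu,\tilde\mu)\vee\mathsf D(\tilde\mu,\mu)\le r$, then $\|\rho-\tilde\rho\|_{2,\Pi}\le Cr\,\Pi(\rho^3+\tilde\rho^3)$.

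Set
$$\gamma_r=r^{H-3/2}\ \text{ if }H\ne\tfrac12,\qquad\gamma_r=r^{-2}\ \text{ if }H=\tfrac12.$$
The proof in [22] rests on the fact that changing $W$ on $[j,j+1]$ moves $Y_k$ by $O(\gamma_{k-j})$. Without contractivity, no such pathwise bound is available. We prove instead that the *conditional law* of $X_k$ moves by $O(\gamma_{k-j})$ in the sense of $\mathsf D$.

To this end, we extract from the future noise a sparse family of independent Gaussian "kicks". Given the rest of the noise, the solution is a Markov chain driven by the kicks. This chain is hypercontractive, uniformly in the conditioning, and so it contracts $\mathsf D$. Sparsity is what makes the extraction possible when $H<1/2$.

Theorem 2.2 then follows from a supermartingale made of conditional $L^q$ norms whose exponents vary in time. For Theorem 2.3, we show that the average of the conditional laws of the $X_k$ is close to $\Pi$. This allows us to compare the sample with a Poisson process.

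## 4 Control of the conditional laws

### 4.1 Stability

We say that $Z$ is *driven by* a continuous path $g$ if $Z_t=Z_s+\int_s^tb(Z_u)du+\sigma(g_t-g_s)$ for $s<t$.

**Lemma 4.1.** Let $Z,Z'$ be driven by $g,g'$, and let $h=g-g'$. If $Z_j=Z'_j$, then $|Z_{j+1}-Z'_{j+1}|\le C\operatorname{osc}_jh$. In general, for integers $j<k$,
$$|Z_k-Z'_k|\le e^{-\alpha(k-j)}|Z_j-Z'_j|+C\sum_{i=j}^{k-1}e^{-\alpha(k-i)}(1+\operatorname{osc}_ih).\tag{4.1}$$

*Proof.* The first claim is Gronwall's lemma. If $h=0$, then $\frac d{dt}|Z-Z'|^2\le2K-2\alpha|Z-Z'|^2$. Hence $|Z_{i+1}-Z'_{i+1}|\le e^{-\alpha}|Z_i-Z'_i|+\sqrt{K/\alpha}$. Combine the two bounds on each unit interval and iterate. ∎

For two stationary solutions $Y,Y'$ driven by $B,B'$, we may send the initial time to $-\infty$ and get
$$|Y_j-Y'_j|\le C\sum_{i<j}e^{-\alpha(j-i)}\big(1+\operatorname{osc}_i(B-B')\big).\tag{4.2}$$
The same comparison with the zero path, which is driven by $-t\sigma^{-1}b(0)$, shows that $\|Y_0\|_{\psi_2}<\infty$.

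### 4.2 Extraction of independent kicks

Let $\tilde B_t=c_H\int_0^t(t-s)^{H-1/2}dW_s$ be the Liouville fBm, and let $\mathcal H$ be its Cameron–Martin space. Suppose that $\phi(0)=0$, and that $\phi'$ has bounded variation and compact support in $[0,\infty)$. By the Fourier formula for fractional integrals [18, §7], $\phi\in\mathcal H$ and
$$\|\phi\|_{\mathcal H}^2=c'_H\int_{\mathbb R}|\theta|^{2H-1}\big|\widehat{\phi'}(\theta)\big|^2d\theta.\tag{4.3}$$
Away from the origin, the Fourier transform of $|\theta|^{2H-1}$ is a multiple of $|t|^{-2H}$. So if $\phi,\psi$ are smooth and the supports of $\phi',\psi'$ are at distance $r>0$, then
$$|\langle\phi,\psi\rangle_{\mathcal H}|\le Cr^{-2H}\|\phi'\|_{L^1}\|\psi'\|_{L^1}.\tag{4.4}$$

Fix $\delta\in(0,1/2]$ with $L\delta e^{L\delta}\le1/8$, and set $s_a=2\delta(1-2^{-a})$ for $a\ge0$. Fix a smooth nondecreasing function $\phi$, equal to $0$ on $\mathbb R_-$ and to $1$ on $[1,\infty)$. Let $\phi_a(t)=\phi\big(\frac{t-s_a}{s_{a+1}-s_a}\big)$. For a sequence $y=(y_a)$ in $\mathbb R^d$, define the *kick*
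$$V(y)=\varepsilon\sum_{a\ge0}4^{-a}y_a\phi_a.$$
It vanishes before time $0$ and is constant after time $1$. A *standard sequence* is a sequence of independent standard Gaussian vectors.

**Lemma 4.2.** One can fix $\varepsilon>0$ so that the following holds. Let $j\ge0$, $G\ge2$ and $0\le N\le G^{2H}$ be integers, and let $\tau_i=j+iG$. Then, on an enlarged probability space,
$$\tilde B=B^\circ+\sum_{i=0}^NV(\xi^i)(\cdot-\tau_i),$$
where the $\xi^i$ are independent standard sequences and $B^\circ$ is a continuous process independent of them.

*Proof.* By (4.3) and scaling, $\|\phi_a\|_{\mathcal H}=C2^{aH}$. Hence $\|V(y)\|_{\mathcal H}+\|V(y)'\|_{L^1}\le C\varepsilon|y|_{\ell^2}$. By (4.4),
$$\Big\|\sum_iV(y^i)(\cdot-\tau_i)\Big\|_{\mathcal H}^2\le C\varepsilon^2(1+NG^{-2H})\sum_i|y^i|^2_{\ell^2}.$$
For $\varepsilon$ small, the map $\mathsf T:(y^i)\mapsto\sum_iV(y^i)(\cdot-\tau_i)$ is therefore a contraction from $\ell^2$ to $\mathcal H$.

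Let $\mathcal I$ be the isonormal process on $\mathcal H$ associated with $\tilde B$, and let $\mathcal I'$ be an independent isonormal process on $\ell^2$. Then
$$\xi(y)=\mathcal I(\mathsf Ty)+\mathcal I'\big((1-\mathsf T^*\mathsf T)^{1/2}y\big)$$
is isonormal on $\ell^2$. Its coordinates define the $\xi^i$. Both $\tilde B_t$ and $\sum_iV(\xi^i)(t-\tau_i)$ have covariance $(\mathsf Ty)(t)$ with $\xi(y)$. Their difference $B^\circ$ is thus independent of $\xi$. ∎

**Lemma 4.3.** Let $g$ be any continuous path and $\xi$ a standard sequence. Let $P_x$ be the law at time $1$ of the solution driven by $g+V(\xi)$ and started from $x$ at time $0$. Then $\mathsf D(P_{x'},P_x)\le C|x-x'|$, where $C$ does not depend on $g$.

*Proof.* Let $Z$ be this solution. Let $Z'$ start from $x'$ and be driven by $g+V(\xi+\eta)$, where $\eta$ is defined recursively by
$$\eta_a=\varepsilon^{-1}4^a\sigma^{-1}(Z_{s_a}-Z'_{s_a}).$$
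Thus $\eta_a$ depends only on $\xi_0,\dots,\xi_{a-1}$. For $t\in[s_a,s_{a+1}]$,
$$Z_t-Z'_t=(1-\phi_a(t))(Z_{s_a}-Z'_{s_a})+\int_{s_a}^t\big(b(Z_u)-b(Z'_u)\big)du.$$
Gronwall's lemma gives $|Z_{s_{a+1}}-Z'_{s_{a+1}}|\le L\delta e^{L\delta}|Z_{s_a}-Z'_{s_a}|$. Hence $|Z_{s_a}-Z'_{s_a}|\le8^{-a}|x-x'|$. It follows that $Z_1=Z'_1$ and that $\sum_a|\eta_a|^2\le r^2$ with $r=C|x-x'|$.

Under the density $\exp\big(-\sum_a\langle\eta_a,\xi_a\rangle-\frac12\sum_a|\eta_a|^2\big)$, the sequence $\xi+\eta$ is standard, so $Z_1$ has law $P_{x'}$. The $L^s$ norm of this density is at most $e^{(s-1)r^2/2}$. We conclude by Lemma 3.1(ii). ∎

### 4.3 Loss of memory

**Proposition 4.4.** Let $0\le j<k$ be integers. Let $g,g'$ be deterministic continuous paths such that $g-g'$ is constant on $[j,\infty)$. Let $Z,Z'$ be driven by $g+\tilde B$ and $g'+\tilde B$, with deterministic values at time $0$. If $|Z_j-Z'_j|\le\varrho$ almost surely, then
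$$\mathsf D\big(\mathcal L((Z'_t)_{t\ge k}),\ \mathcal L((Z_t)_{t\ge k})\big)\le C(k-j)^{-2}\varrho.$$
The constant does not depend on $g,g'$ or on the initial values.

*Proof.* Let $G=\lceil\sqrt{k-j}\,\rceil+1$. Let $N$ be the largest integer with $N\le G^{2H}$ and $NG+1\le k-j$. Then $N$ grows like a positive power of $k-j$. We apply Lemma 4.2 and condition on $B^\circ$, which is allowed by Lemma 3.1(ii). All constants below are independent of $B^\circ$.

Now $Z_j$ and $Z'_j$ are deterministic. The sequences $U_i=Z_{\tau_i+1}$ and $U'_i=Z'_{\tau_i+1}$, $0\le i\le N$, are Markov chains with the same transition kernels $P_{i,l}$ from step $i$ to step $l$. Let $\pi_i,\pi'_i$ be their laws. The paths after time $k$ are the same deterministic function of $U_N$ and of $U'_N$. By Lemma 4.3, $\mathsf D(\pi'_0,\pi_0)\le C\varrho$. It is therefore enough to find $n_0$ such that, whenever $i+n_0\le N$,
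$$\mathsf D(\pi'_{i+n_0},\pi_{i+n_0})^2\le\tfrac23\,\mathsf D(\pi'_i,\pi_i)^2.\tag{4.5}$$

We use two consequences of Lemma 4.1. First, run two chains from $y$ and $y'$ with the same kicks, and apply Lemma 4.3 to the last kick. For $l>i$, this gives
$$\mathsf D\big(P_{i,l}(y,\cdot),P_{i,l}(y',\cdot)\big)\le C\big(1+e^{-\alpha(l-i)}|y-y'|\big).\tag{4.6}$$
Second, let $c_i$ be the value of $U_i$ when all the kicks are set to zero. For any trajectory of the chain,
$$|U_l-c_l|\le|U_i-c_i|+C\sum_{i<s\le l}e^{-\alpha(l-s)}\Big(1+\sum_a4^{-a}|\xi^s_a|\Big).\tag{4.7}$$
In particular, $\|U_l-c_l\|_{\psi_2}\le C$ for the chain started from $Z_j$.

Let $\mathsf k(y,z)$ be the density of $P_{i,i+n_0}(y,dz)$ with respect to $\pi_{i+n_0}(dz)$. Its norms are taken under $\pi_i\otimes\pi_{i+n_0}$.

*Step 1: $\|\mathsf k\|_5\le C$ for all large $n_0$.* By Lemma 3.1(iii) and (4.6),
$$\|\mathsf k\|_5^5\le\iint\exp\big(C(1+e^{-\alpha n_0}|y-y'|)^2\big)\pi_i(dy)\pi_i(dy').$$
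This is bounded for large $n_0$, since $\|U_i-c_i\|_{\psi_2}\le C$.

*Step 2: $\|\mathsf k-1\|_1\to0$ as $n_0\to\infty$, uniformly.* Fix $\eta>0$. Choose $R_1$ such that $\pi_i(|y-c_i|>R_1)\le\eta$. By (4.7), there is $R_2$ with the following property: if $|y-c_i|\le R_1$ and $l\ge i$, then $P_{i,l}(y,\cdot)$ gives mass at least $1-\eta$ to the ball $O_l$ of centre $c_l$ and radius $R_2$. By (4.6) and Lemma 3.1(iv), the one-step laws from any two points of $O_l$ are at total variation distance at most $1-c_\eta$, for some $c_\eta>0$.

Take $y,y'$ within $R_1$ of $c_i$, and let $t_l=\|P_{i,l}(y,\cdot)-P_{i,l}(y',\cdot)\|_{TV}$. The positive and negative parts of this difference both give mass at least $t_l-\eta$ to $O_l$. Therefore $t_{l+1}\le t_l-c_\eta(t_l-\eta)_+$, and $t_{i+n_0}\le\eta+(1-c_\eta)^{n_0}$. Integrating in $y$ and $y'$ gives
$$\|\mathsf k-1\|_1\le2\big(3\eta+(1-c_\eta)^{n_0}\big).$$

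*Step 3: hypercontractivity.* By Steps 1 and 2 and interpolation, we can fix $n_0$ so that $\|\mathsf k-1\|_4\le1/2$. Consider the positive operator
$$\mathsf Ku(z)=\int\mathsf k(y,z)u(y)\pi_i(dy),$$
which maps $d\pi'_i/d\pi_i$ to $d\pi'_{i+n_0}/d\pi_{i+n_0}$. Let $u$ be real, with mean $\bar u$ and variance $\varsigma^2$ under $\pi_i$. Then $\mathsf Ku=\bar u+u_1$, where $u_1=\int(\mathsf k-1)(u-\bar u)d\pi_i$ is centered and $\|u_1\|_4\le\varsigma/2$. Using $4|\bar uu_1^3|\le2\bar u^2u_1^2+2u_1^4$, we get
$$\|\mathsf Ku\|_4^4\le\bar u^4+8\bar u^2\|u_1\|_2^2+3\|u_1\|_4^4\le(\bar u^2+\varsigma^2)^2.$$
Thus $\mathsf K$ is a contraction from $L^2$ to $L^4$. It is also a contraction on $L^1$ and on $L^\infty$.

By the Riesz–Thorin theorem, $\mathsf K$ is a contraction from $L^s$ to $L^{s'}$ in two cases:

- $s\ge2$ and $s'=2s$;
- $1/s=1-\theta/2$ and $1/s'=1-3\theta/4$, with $\theta\in(0,1]$.

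Every $s'>1$ arises in this way, and in both cases $s-1\le\frac23(s'-1)$. By the definition of $\mathsf D$, this proves (4.5). ∎

*Proof of Proposition 2.4.* Given $\mathcal F_0$, both $Y^x$ and $Y$ are driven by $g+\tilde B$ with the same deterministic $g$. Apply Proposition 4.4 with $j=0$, and then (3.1) with $q=1$ and $q'=2$. Writing $r=C\ell_0^{-2}|x-Y_0|$, we get
$$\mathbb P\big((Y^x_t)_{t\ge\ell_0}\in E\,\big|\,\mathcal F_0\big)\le e^{r^2}\,\mathbb P\big((Y_t)_{t\ge\ell_0}\in E\,\big|\,\mathcal F_0\big)^{1/2}.$$
Since $Y_0$ is sub-Gaussian, $\mathbb Ee^{2r^2}\le Ce^{|x|^2}$ for $\ell_0$ large. The Cauchy–Schwarz inequality concludes. ∎

### 4.4 A Harnack inequality

Let $\tilde B^j_t=c_H\int_j^t(t-s)^{H-1/2}dW_s$ for $t\ge j$. Let $\Lambda_{j,k}(x,g)$ be the law of $(Z_{k+t})_{t\in[0,1]}$, where $Z_j=x$ and $Z$ is driven by $g+\tilde B^j$. For a continuous path $h$ which is $\mathcal C^2$ on $[k-1,k+1]$, define the seminorm
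$$\mathcal N_k(h)=\sum_{i\le k-2}(k-i)^{-2}\operatorname{osc}_ih+\sup_{[k-1,k+1]}\big(|h'|+|h''|\big).$$

**Proposition 4.5.** If $k-j\ge2$, then
$$\mathsf D\big(\Lambda_{j,k}(x',g'),\Lambda_{j,k}(x,g)\big)\le C\big((k-j)^{-2}|x-x'|+\mathcal N_k(g-g')\big).$$

*Proof.* We may take $j=0$. Let $h=g-g'$. We pass from $(x,g)$ to $(x',g')$ in finitely many steps and use Lemma 3.1(i).

By Proposition 4.4, changing $x$ into $x'$ costs $Ck^{-2}|x-x'|$. Next, for $i=0,\dots,k-2$, we change the increments of the driving path on $[i,i+1]$ only. By Lemma 4.1, this moves the solution at time $i+1$ by at most $C\operatorname{osc}_ih$. By Proposition 4.4, it costs $C(k-i-1)^{-2}\operatorname{osc}_ih$.

It remains to shift the driving path by the function $\phi$ with $\phi(0)=0$ and $\phi'=-h'\mathbf 1_{[k-1,k+1]}$. We have
$$|\widehat{\phi'}(\theta)|\le C(1+|\theta|)^{-1}\sup_{[k-1,k+1]}(|h'|+|h''|).$$
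Since $H<1$, (4.3) gives $\|\phi\|_{\mathcal H}\le C\mathcal N_k(h)$. By the Cameron–Martin theorem, this last step costs at most $\|\phi\|_{\mathcal H}$. ∎

### 4.5 Influence of one block of the Brownian motion

Fix $\vartheta$ with $(1/2-H)_+<\vartheta<1/2$. Let $(\mathcal W,\|\cdot\|)$ be the separable $\vartheta$-Hölder space of paths on $[0,1]$ that start from $0$. The blocks $w^j=(W_{j+t}-W_j)_{t\in[0,1]}$ are independent, with Wiener law $\mathbb P_W$ on $\mathcal W$.

The norm $\|\cdot\|$ is dominated by the Cameron–Martin norm. So Talagrand's transportation inequality [20, 8] gives, for every probability measure $Q$ on $\mathcal W$, a coupling of $w\sim Q$ and $\tilde w\sim\mathbb P_W$ such that
$$\mathbb E\|w-\tilde w\|^2\le2\mathbf H(Q|\mathbb P_W).\tag{4.8}$$

Let $B^j$ be equal to $B$ on $(-\infty,j]$ and to $B-\tilde B^j$ on $[j,\infty)$. Its increments are $\mathcal F_j$-measurable. Moreover $B^{j+1}=B^j+\mathcal K_jw^j$, where $\mathcal K_jw$ vanishes before time $j$ and
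$$(\mathcal K_jw)(j+t)=c_H\int_0^{1\wedge t}(t-s)^{H-1/2}dw_s,\qquad t\ge0.$$
Set $a_{j,k}=\mathcal N_k(B^j)$. The following estimates only concern the noise, and they are proved in Appendix B.

**Lemma 4.6.**

(i) The map $\mathcal K_j$ is defined for every $w\in\mathcal W$, and $\operatorname{osc}_j(\mathcal K_jw)\le C\|w\|$. If $k-j\ge3$, then $\mathcal N_k(\mathcal K_jw)\le C\gamma_{k-j}\|w\|$.

(ii) If $k-j\ge2$, then $\|a_{j,k}\|_{\psi_2}\le C(k-j)^{H-1}$.

(iii) The matrix $A_{kl}=\sum_{j<k\wedge l}\gamma_{k-j}\gamma_{l-j}$, $k,l\in I$, has operator norm at most $C\lambda(I)$.

Let $\mu_{j,k}=\mathcal L(X_k|\mathcal F_j)$, so that $\mu_{j,k}=\Lambda_{j,k}(Y_j,B^j)$ for $k\ge j$. Given $\mathcal F_j$, the measure $\mu_{j+1,k}$ is a function of $w^j$, which we denote by $\mu_{j+1,k}(w)$. It satisfies $\mu_{j,k}=\int\mu_{j+1,k}(w)\mathbb P_W(dw)$.

**Proposition 4.7.** There are constants $C_0,C_1$ with the following properties.

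(i) If $k-j\ge3$, then $\mathsf D\big(\mu_{j+1,k}(w),\mu_{j+1,k}(\tilde w)\big)\le C_1\gamma_{k-j}\|w-\tilde w\|$ for all $w,\tilde w\in\mathcal W$.

(ii) If $k-j$ is large enough, then $\mu_{j,k}=\rho_{j,k}\Pi$ with $\Pi(\rho_{j,k}^3)\le2e^{C_0a_{j,k}^2}$. Moreover $\|\rho_{j,k}-1\|_{2,\Pi}\to0$ in probability as $j\to-\infty$.

*Proof.* (i) Changing $w$ into $\tilde w$ moves $Y_{j+1}$ by at most $C\|w-\tilde w\|$, and it changes $B^{j+1}$ by $\mathcal K_j(\tilde w-w)$. Apply Proposition 4.5 from time $j+1$, together with Lemma 4.6(i).

(ii) Let primes denote an independent copy of $(Y,W)$, so that $\Pi=\mathbb E'\mu'_{j,k}$. For $i<j$ we have $(k-j)^{-2}e^{-\alpha(j-i)}\le C(k-i)^{-2}$. Hence (4.2) and Proposition 4.5 give
$$\mathsf D(\mu_{j,k},\mu'_{j,k})\le C\big((k-j)^{-2}+a_{j,k}+a'_{j,k}\big).$$
By Lemma 3.1(iii), for $s=2$ and $s=3$,
$$\Pi(\rho_{j,k}^s)\le e^{C_0a_{j,k}^2}\ \mathbb E'e^{C_0((k-j)^{-4}+a'^2_{j,k})}.$$
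By Lemma 4.6(ii), the last factor tends to $1$ and $a_{j,k}\to0$ in probability as $k-j\to\infty$. Both claims follow. ∎

## 5 Proof of Theorem 2.2

*Lower bound.* By Remark 2.1, we may take $F_k(X_k)=\exp\big(z_k(B^{(1)}_{k+1}-B^{(1)}_k)\big)$, where $z$ is a unit eigenvector for $\lambda(I)$. Then (2.2) reads $e^{\lambda(I)/2}\le e^{p/2}$.

*Upper bound.* By approximation, we may assume that each $F_k$ is bounded and bounded away from $0$. The matrix $A$ of Lemma 4.6 is symmetric with positive entries. Let $z$ be a positive vector with $Az=\|A\|z$, and set
$$\Gamma_j=\sum_{l\in I,\ l\ge j+3}\gamma_{l-j}z_l.$$
For $k\in I$, define exponents by $q_{j,k}=6$ if $j\ge k-2$, and
$$q_{j,k}=q_{j+1,k}+4C_1^2\,\gamma_{k-j}\,\Gamma_j/z_k\quad\text{if }j\le k-3.$$
Then, for all $j$ and $k$,
$$q_{j,k}\le6+4C_1^2(Az)_k/z_k=6+4C_1^2\|A\|=:p,$$
and $p\le C\lambda(I)$. Let $\Phi_{j,k}=\|F_k\|_{q_{j,k},\,\mu_{j,k}}$. We claim that
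$$\mathbb E\Big[\prod_{k\in I}\Phi_{j+1,k}\,\Big|\,\mathcal F_j\Big]\le\prod_{k\in I}\Phi_{j,k}.\tag{5.1}$$

If $k<j$, then $\Phi_{j+1,k}=\Phi_{j,k}=F_k(X_k)$ is $\mathcal F_j$-measurable, so these factors can be removed. For $k\ge j$, we condition on $\mathcal F_j$ and write $\log\Phi_{j+1,k}=\varphi_k(w^j)$. By the equality case of (2.1), there is $Q$ such that
$$\log\mathbb P_W\big(e^{\sum_k\varphi_k}\big)=\sum_kQ(\varphi_k)-\mathbf H(Q|\mathbb P_W).\tag{5.2}$$

*First case: $j\le k\le j+2$.* There are at most three such indices, and $q_{j,k}=q_{j+1,k}=6$. By (2.1),
$$Q(\varphi_k)\le\tfrac16\mathbf H(Q|\mathbb P_W)+\tfrac16\log\mathbb P_W(e^{6\varphi_k})=\tfrac16\mathbf H(Q|\mathbb P_W)+\log\Phi_{j,k}.$$

*Second case: $k\ge j+3$.* Let $(w,\tilde w)$ be the coupling (4.8). By Proposition 4.7(i) and (3.1),
$$\varphi_k(w)\le\log\|F_k\|_{q_{j,k},\,\mu_{j+1,k}(\tilde w)}+\frac{\gamma_{k-j}z_k}{4\Gamma_j}\|w-\tilde w\|^2.$$
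By Jensen's inequality, the first term on the right has expectation at most $\log\Phi_{j,k}$. The second terms add up to $\|w-\tilde w\|^2/4$, whose expectation is at most $\frac12\mathbf H(Q|\mathbb P_W)$.

The two cases together use at most $\mathbf H(Q|\mathbb P_W)$. So the right-hand side of (5.2) is at most $\sum_k\log\Phi_{j,k}$, which proves (5.1).

Iterating (5.1) downwards from $j=\max I$, we obtain, for every $j\le\max I$,
$$\mathbb E\prod_{k\in I}F_k(X_k)\le\mathbb E\prod_{k\in I}\|F_k\|_{p,\,\mu_{j,k}}.$$
Let $j\to-\infty$. Proposition 4.7(ii) and dominated convergence give (2.2). ∎

## 6 Proof of Theorem 2.3

Throughout this section, $\lambda=\lambda(I)$, $n=|I|$ and $m=n/\lambda$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\Pi$. We fix a large integer $\ell$, depending only on $H,d,b,\sigma$, and set $\rho_k=\rho_{k-\ell,k}$.

### 6.1 Concentration of the conditional densities

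**Proposition 6.1.** Let $J\subset I$ and $1\le t\le m$. With probability at least $1-e^{-t}$, one can write
$$\frac1n\sum_{k\in J}(\rho_k-1)=x_1+x_2\quad\text{with}\quad\|x_1\|_2\le C\sqrt{t/m},\quad\|x_2\|_1\le Ct/m.$$

*Proof.* Let $\Theta$ be the infimum of $\|x_1\|_2+\sqrt{m/t}\,\|x_2\|_1$ over all decompositions. We shall prove that
$$\mathbb E_{\mathbb Q}\Theta\le C_2\sqrt{t/m}\quad\text{whenever }\mathbf H(\mathbb Q|\mathbb P)\le t.\tag{6.1}$$
This suffices. Indeed, if the event $\{\Theta>C_2\sqrt{t/m}\}$ had probability at least $e^{-t}$, then conditioning on it would contradict (6.1).

*Step 1: coupling.* Since $\mathbb Q\ll\mathbb P$, we can choose $j_0<\min I-\ell$ so that, for all $k\in I$,
$$\mathbb Q(a_{j_0,k}>1)\le t/m,\qquad\mathbb E_{\mathbb Q}\|\rho_{j_0,k}-1\|_1\le t/m.\tag{6.2}$$
As in Marton's method [12], we apply (4.8) to the conditional laws $\mathbb Q(w^j\in\cdot\,|\mathcal F_j)$, successively for $j_0\le j\le\max I$. This produces blocks $\tilde w^j$ which have law $\mathbb P_W$ given $\mathcal F_j$ and the earlier blocks $\tilde w^i$. By the chain rule for entropy,
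$$\mathbb E\sum_j\|w^j-\tilde w^j\|^2\le2t.$$
From now on, $\mathbb E$ refers to this extension of $\mathbb Q$, and sums over $j$ run over $j_0\le j<k-\ell$. Set $\Delta_k=\sum_j\gamma_{k-j}\|w^j-\tilde w^j\|$. By Lemma 4.6(iii),
$$\mathbb E\sum_{k\in J}\Delta_k^2\le C\lambda t.\tag{6.3}$$

*Step 2: weights.* Define $u\ge0$ by $e^{16C_0u^2}=m/t$, and set
$$a_k^*=\max_{j_0\le j\le k-\ell}a_{j,k},\qquad\omega_k=e^{4C_0(a_k^*\wedge u)^2}.$$
By Lemma 4.6(i), $a^*_k\le a_{j_0,k}+\tilde a_k+C\Delta_k$, where
$$\tilde a_k=\max_{j_0\le j\le k-\ell}\mathcal N_k\Big(\sum_{j_0\le i<j}\mathcal K_i\tilde w^i\Big).$$
The $\tilde w^i$ are independent Wiener blocks. So the $j$-th term of this maximum has the law of $\mathcal N_k(B^j-B^{j_0})$ under $\mathbb P$. Lemma 4.6(ii) and a union bound give
$$\operatorname{Prob}(\tilde a_k>s)\le2\sum_{r\ge\ell}e^{-cs^2r^{2-2H}}.$$
Hence $\mathbb Ee^{16C_0(\tilde a_k+2)^2}\le C$ if $\ell$ is large. Since $\omega_k^4\le m/t$, we have
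$$\omega_k^4\le e^{16C_0(\tilde a_k+2)^2}+\frac mt\big(\mathbf 1_{\{a_{j_0,k}>1\}}+C\Delta_k^2\big).$$
Also, $\omega_k^4=m/t$ when $a_k^*>u$. By (6.2) and (6.3), it follows that
$$\mathbb E\sum_{k\in J}\omega_k^4\le Cn,\qquad\mathbb E\,\#\{k\in J:a_k^*>u\}\le Cnt/m.\tag{6.4}$$

*Step 3: decomposition.* Let $\rho_{j+1,k}(w)$ be the density of $\mu_{j+1,k}(w)$, and let $\tilde\rho_{j+1,k}=\rho_{j+1,k}(\tilde w^j)$. Let $\chi_{j,k}$ be the indicator of $\{\max_{j_0\le i\le j}a_{i,k}\le u\}$. We write
$$\sum_{k\in J}(\rho_k-1)=\Sigma_1+\Sigma_2+\Sigma_3,$$
where
$$\Sigma_1=\sum_{k\in J}\sum_j\chi_{j,k}(\tilde\rho_{j+1,k}-\rho_{j,k}),\qquad\Sigma_2=\sum_{k\in J}\sum_j\chi_{j+1,k}(\rho_{j+1,k}-\tilde\rho_{j+1,k}).$$
For fixed $k$, the sums over $j$ telescope. If $a^*_k\le u$, their total is $\rho_k-\rho_{j_0,k}$. Otherwise, their total is a probability density minus $\rho_{j_0,k}$. Hence, by (6.2) and (6.4),
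$$\mathbb E\|\Sigma_3\|_1\le\sum_{k\in J}\mathbb E\big[\|\rho_{j_0,k}-1\|_1+2\cdot\mathbf 1_{\{a_k^*>u\}}\big]\le Cnt/m.$$

Let $a(w)=\mathcal N_k(B^j+\mathcal K_jw)$, so that $a(w)\le a_{j,k}+C\gamma_{k-j}\|w\|$. By Lemma 3.1(v) and Proposition 4.7, for almost all $w,\tilde w$,
$$\|\rho_{j+1,k}(w)-\rho_{j+1,k}(\tilde w)\|_2\le C\gamma_{k-j}\|w-\tilde w\|\,e^{C_0(a(w)^2+a(\tilde w)^2)}.\tag{6.5}$$

Integrate (6.5) in $w$ under $\mathbb P_W$, and use Fernique's theorem with $\ell$ large. We find that, given the past at time $j$, the variable $\tilde\rho_{j+1,k}-\rho_{j,k}$ is centered and
$$\mathbb E\big[\|\tilde\rho_{j+1,k}-\rho_{j,k}\|_2^2\,\big|\,\text{past}\big]^{1/2}\le C\gamma_{k-j}e^{4C_0a_{j,k}^2}.$$
Thus $\Sigma_1$ is a sum over $j$ of martingale increments in $L^2(\Pi)$. By orthogonality, Minkowski's inequality, Lemma 4.6(iii) and (6.4),
$$\mathbb E\|\Sigma_1\|_2^2\le C\,\mathbb E\sum_j\Big(\sum_{k\in J,\ k>j}\gamma_{k-j}\omega_k\Big)^2\le C\lambda\,\mathbb E\sum_{k\in J}\omega_k^2\le C\lambda n.$$

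Finally, if $\chi_{j+1,k}=1$, then $a(w^j)$ and $a_{j,k}$ are both at most $a_k^*\wedge u$. So (6.5) gives
$$\|\Sigma_2\|_2\le C\sum_{k\in J}\Delta_k\,\omega_k\,\tilde\omega_k,\qquad\tilde\omega_k=\exp\Big(C\max_j\gamma_{k-j}^2\|\tilde w^j\|^2\Big).$$
Since $\gamma_r\le r^{H-1}$, the union bound of Step 2 shows that $\mathbb E\tilde\omega_k^4\le C$ for $\ell$ large. By Hölder's inequality, (6.3) and (6.4), we get $\mathbb E\|\Sigma_2\|_2\le C\sqrt{\lambda tn}$.

Take $x_1=(\Sigma_1+\Sigma_2)/n$ and $x_2=\Sigma_3/n$. Since $\lambda/n=1/m$, this proves (6.1). ∎

### 6.2 Comparison with a Poisson process

By monotone convergence, we may assume that $\mathcal G$ is finite. We write $|s|_{\mathcal G}=\max_f|s(f)|$ for $s\in\mathbb R^{\mathcal G}$. Since $S\le M$, we may also assume that $t\le m$. We shall use Talagrand's inequality for independent variables [21], [4, Chapter 12] in the form
$$\big(\mathbb E(S^{\rm ind})^t\big)^{1/t}\le C\big(\mathbb ES^{\rm ind}+\sqrt{vt/n}+Mt/n\big),\qquad t\ge1.\tag{6.6}$$

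Split $I$ into its residue classes modulo $\ell+1$, and let $J=\{k_1<\dots<k_N\}$ be one of them. Given $\mathcal F_{k_i-\ell}$, the variables $X_{k_1},\dots,X_{k_{i-1}}$ are known, and $X_{k_i}$ has law $\rho_{k_i}\Pi$. Define
$$E_i=\{\rho_{k_1}+\dots+\rho_{k_i}\le N+n\}\subset\mathcal C([0,1],\mathbb R^d),\qquad\hat\rho_i=\rho_{k_i}\mathbf 1_{E_i}.$$
These are $\mathcal F_{k_i-\ell}$-measurable, and $\sum_i\hat\rho_i\le N+n\le2n$. Set
$$x=\frac1n\Big(\sum_i\rho_{k_i}-N\Big),\qquad\hat x=\frac1n\Big(\sum_i\hat\rho_i-N\Big).$$
On $\{x\le1\}$ we have $\hat x=x$, and elsewhere $|\hat x|\le1<x$. So $|\hat x|\le|x|$. Since $\Pi(f)=0$,
$$\sum_if(X_{k_i})=\mathcal M_N(f)+\sum_i(f\mathbf 1_{E_i^c})(X_{k_i})+n\Pi(f\hat x),\tag{6.7}$$
where $\mathcal M_i(f)=\sum_{l\le i}\big[(f\mathbf 1_{E_l})(X_{k_l})-\Pi(f\hat\rho_l)\big]$. We bound the three terms in reverse order.

*Third term.* On the event of Proposition 6.1,
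$$|\Pi(f\hat x)|\le\sqrt v\,\|x_1\|_2+M\|x_2\|_1\le C\big(\sqrt{vt/m}+Mt/m\big).$$

*Second term.* It is at most $M\mathcal O$, where $\mathcal O=\sum_i\mathbf 1_{E_i^c}(X_{k_i})$. The compensator of this count is $\bar{\mathcal O}=\sum_i\Pi(\rho_{k_i}\mathbf 1_{E_i^c})$. All the sets $E_i^c$ lie in $\{x>1\}$. On that set, $\sum_i\rho_{k_i}\le2nx$ and $x\le4x_1^2+2|x_2|$. Therefore $\bar{\mathcal O}\le Cnt/m$ on the event of Proposition 6.1. Moreover $\mathbb E\,e^{\mathcal O-(e-1)\bar{\mathcal O}}\le1$, so $\mathcal O\le2\bar{\mathcal O}+t$ with probability at least $1-e^{-t}$.

*First term.* For an integrable function $\theta\ge0$, let $\mathcal P_\theta\in\mathbb R^{\mathcal G}$ be the vector of integrals against a compensated Poisson process with intensity $\theta\Pi$. Set
$$\Psi(s,\theta)=\mathbb E|s+\mathcal P_\theta|_{\mathcal G}^t.$$
This function is convex in $s$. It satisfies $\Psi(s,\theta+\theta')=\mathbb E\Psi(s+\mathcal P_{\theta'},\theta)$ and $\Psi(s,\theta)\ge|s|^t_{\mathcal G}$.

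Condition on $\mathcal F_{k_i-\ell}$. Let $\zeta_1,\zeta_2,\dots$ be independent with law $\rho_{k_i}\Pi$, and let $\kappa$ be an independent Poisson variable of mean $1$. We can realize
$$\mathcal P_{\hat\rho_i}(f)=\sum_{l\le\kappa}(f\mathbf 1_{E_i})(\zeta_l)-\Pi(f\hat\rho_i).$$
Its conditional expectation given $\zeta_1$ is $c_0\big[(f\mathbf 1_{E_i})(\zeta_1)-\Pi(f\hat\rho_i)\big]$, where $c_0=1-1/e$. This has the conditional law of $c_0(\mathcal M_i-\mathcal M_{i-1})$. With $\theta_i=2n-\sum_{l\le i}\hat\rho_l\ge0$, Jensen's inequality therefore gives
$$\mathbb E\Psi(c_0\mathcal M_i,\theta_i)\le\mathbb E\Psi(c_0\mathcal M_{i-1},\theta_{i-1}).$$
By induction, $\mathbb E|c_0\mathcal M_N|^t_{\mathcal G}\le\mathbb E|\mathcal P_{2n}|_{\mathcal G}^t$.

Now $\mathcal P_{2n}(f)$ has the law of $\sum_{i\le\kappa'}f(X'_i)$, where $\kappa'$ is an independent Poisson variable of mean $2n$. Split this sum into $\lceil\kappa'/n\rceil$ groups of at most $n$ terms. The summands are centered, so each group has $L^t$ norm at most that of $nS^{\rm ind}$. Since $t\le n$, the $L^t$ norm of $\lceil\kappa'/n\rceil$ is at most $C$. By (6.6) and Markov's inequality, with probability at least $1-e^{-t}$,
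$$|\mathcal M_N|_{\mathcal G}\le Cn\big(\mathbb ES^{\rm ind}+\sqrt{vt/n}+Mt/n\big).$$

We insert the three bounds into (6.7), sum over the residue classes, and use $m\le n$. The inequality of Theorem 2.3 follows, with $3(\ell+1)e^{-t}$ in place of $e^{-t}$. Replacing $t$ by $t+\log(3\ell+3)$ and enlarging $C$ ends the proof. ∎

## A Proof of Lemma 3.1

(i) Apply (3.1) twice, with the intermediate exponent that divides $[q,q']$ in the ratio of the two distances $r_1,r_2$. The two terms in the exponential then add up to $(r_1+r_2)^2/(q'-q)$.

(ii) It is enough to check (3.1) for $q=1$. Both claims then follow from Jensen's inequality.

(iii) The functional $\mu'\mapsto\int(d\mu/d\mu')^sd\mu'$ is convex.

(iv) Let $u=d\mu/d\mu'$. By the Cauchy–Schwarz inequality,
$$1\le\mu'(u\wedge1)\,\mu'\big(u(u\vee1)\big)\le\mu'(u\wedge1)(1+e^{2r^2}).$$
Moreover $\mu'(u\wedge1)=1-\|\mu-\mu'\|_{TV}$.

(v) For $r\ge1$, use $\|\rho\|_{2,\Pi}\le\Pi(\rho^3)$. For $0<r<1$, let $u=\rho/\tilde\rho$. The two bounds on $\mathsf D$ give $\tilde\mu(u^s)\le e^{s(s-1)r^2}$ for $s\ge1$ and for $s\le0$. We take $s=\pm5/r$ and use $|u-1|^4\le24r^4e^{5|\log u|/r}$. This gives $\tilde\mu((u-1)^4)\le Cr^4$. Finally,
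$$\|\rho-\tilde\rho\|_{2,\Pi}^2=\tilde\mu\big((u-1)^2\tilde\rho\big)\le\tilde\mu\big((u-1)^4\big)^{1/2}\,\Pi(\tilde\rho^3)^{1/2}.$$
Since $\Pi(\tilde\rho^3)\ge1$, the claim follows. ∎

## B Proof of Lemma 4.6

We shall use that, for $0<\beta\le2$,
$$\sum_{i=0}^{r-1}(r-i)^{-2}(1+i)^{-\beta}\le Cr^{-\beta}.\tag{B.1}$$

(i) Take $j=0$, and extend $w$ by a constant after time $1$. Integration by parts gives
$$c_H^{-1}(\mathcal K_0w)(t)=t^{H-1/2}w_t+\big(H-\tfrac12\big)\int_0^t(t-s)^{H-3/2}(w_s-w_t)ds.$$
Since $\vartheta+H>1/2$, this formula defines a continuous function, bounded by $C\|w\|$ on $[0,2]$. For $t\ge2$, the integral runs over $[0,1]$ only. The first two derivatives are then bounded by $Ct^{H-3/2}\|w\|$, and they vanish if $H=1/2$. We conclude by (B.1).

(ii) The process $t\mapsto B^j_{j+t}-B^j_j$ is Gaussian and $H$-self-similar. It is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. By Fernique's theorem and scaling, for $s\ge1$, the supremum of its first two derivatives on $[s,3s]$ has $\psi_2$ norm at most $Cs^{H-1}$. This bounds the last term of $\mathcal N_k(B^j)$. It also gives $\|\operatorname{osc}_iB^j\|_{\psi_2}\le C(i-j)^{H-1}$ for $i>j$, and these terms are summed by (B.1). For $i\le j$ we have $\|\operatorname{osc}_iB^j\|_{\psi_2}\le C$, and these terms contribute at most $C(k-j)^{-1}$.

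(iii) If $H\le1/2$, the row sums of $A$ are at most $(\sum_r\gamma_r)^2<\infty$, and $\lambda(I)\ge1$. If $H>1/2$, then $A_{kl}\le C(1+|k-l|)^{2H-2}$. This is at most a constant times
$$\tfrac12\big(|k-l+1|^{2H}+|k-l-1|^{2H}-2|k-l|^{2H}\big),$$
which is the covariance defining $\lambda(I)$. The operator norm is monotone on matrices with nonnegative entries, so the claim follows. ∎
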